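\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{epigraph}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Breaking Utilitarian Ties:\\ \Large Separable welfare criteria without continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deschamps and Gevers showed in 1978 that an anonymous, Paretian and separable welfare ordering of fully comparable cardinal utilities is leximin, leximax, or utilitarian up to ties. Their theorem does not say how ties may be broken. We answer this question for Borel orderings that apply to populations of every size. Ties are broken by the second, third and higher moments, in that order and each in a fixed direction. The list is either infinite or ends with indifference, leximin, leximax, or the reverse of one of these. The result follows from a classification of all anonymous, separable, Borel orderings that are invariant to a common change of origin, or to a common change of unit. This removes continuity from the characterizations of the Kolm--Pollak and Atkinson criteria. Measurability cannot be dropped, but under the Pigou--Dalton principle we determine the first tie-breaker without it.
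\end{abstract}

\section{Introduction}

\setlength{\epigraphwidth}{.75\textwidth}
\epigraph{It is evident that there may be many different ways of distributing the same quantum of happiness among the same number of persons\ldots}{\textit{The Methods of Ethics}\\ \cite{sidgwick}}

A utilitarian planner who divides a fixed total of utility finds every division equally good. She needs a second principle, and Sidgwick proposed equality. But there are many measures of equality, and she presumably wants one that respects the commitments that made her a utilitarian. It should be impartial, it should ignore people whom the decision does not affect, and it should not depend on the zero or the unit of the utility scale. In this paper we determine which principles qualify.

The introduction has three parts. We first recall what is known. We then show by example that familiar tie-breakers fail. Finally we describe our results.

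The question comes from the literature on the informational basis of social choice \citep{dg77,dg02}. \cite{deschamps} consider a fixed population of at least three agents. They impose anonymity, strong Pareto, separability, and invariance to increasing affine transformations that are common to all agents. They prove that the ordering is leximin, leximax, or \emph{weakly utilitarian}, meaning that a larger sum of utilities is strictly better. The comparison of profiles with the same sum, and so of all pure redistributions of utility, is left open.

The usual response is to assume continuity. \cite{maskin} obtains utilitarianism in this way. If only the origin of the scale may be changed, continuity leads to the exponential criteria of Kolm and Pollak. If only the unit may be changed, it leads to the power criteria of Atkinson \citep{atkinson,kolm,roberts,bd82}. Continuity also underlies the characterizations of the generalized entropy indices by \cite{shorrocks} and of their absolute counterparts by \cite{bosmans}. The assumption has ethical content. It excludes leximin, and it forces a utilitarian to be indifferent among all divisions of a total. \cite{nakada} study separable orderings without continuity, and find that an ordering is either weakly generalized utilitarian or gives priority to agents below some level. To our knowledge, the orderings of Deschamps and Gevers have not been listed, and neither have the discontinuous analogues of the Kolm--Pollak and Atkinson criteria.

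\begin{example}\label{ex:running}
The profiles
\[
x=(1,5,6),\qquad y=(2,3,7),\qquad w=(2,2,8)
\]
all have sum $12$. Suppose that the planner breaks ties by the Nash product. She prefers $w$ to $x$, since $32>30$. If one unit is added to every utility, the products become $81$ and $84$, and she prefers $x$. Her choice depends on the zero of the scale.

Suppose instead that she minimizes the sum of the absolute differences between agents, as the Gini index does. Compare $x$ and $y$ in the presence of a fourth agent, whose utility is the same under both. If that utility is $5$, the sums are $15$ and $17$, and $x$ wins. If it is $3$, they are $17$ and $15$, and $y$ wins. Her choice now depends on a bystander.

Two rules avoid both problems. One prefers the lower variance, and ranks $x$ above $w$. The other is leximin, which ranks $w$ above $x$. The variance leaves a further tie between $x$ and $y$, so the planner who uses it faces the same question again.
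\end{example}

We study orderings that apply to populations of every size, so that a bystander can be added or removed. We replace continuity by the requirement that the ordering be a Borel set, which continuous orderings and leximin both satisfy.

Our main result, Theorem~\ref{thm:main}, lists all such orderings that are anonymous, separable and invariant to a common change of origin. Each consults a sequence of additive scores $\pm\sum_i x_i^{k}e^{a x_i}$ and follows the first one that is not tied. The exponents $a$ and the signs are arbitrary, while the power $k$ is determined by the exponents already used. If the sequence is finite, the remaining ties are handled by one of five terminal rules. We call these orderings \emph{cascades}. Taking logarithms gives the corresponding result for changes of unit.

Theorem~\ref{thm:affine} imposes both invariances and answers the question of Deschamps and Gevers in our setting. All exponents must vanish. The planner looks at the mean, the variance, the third moment and so on. She can stop at any point and switch to a terminal rule, but she cannot skip a moment.

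We apply the method to the measurement of inequality, where the Pigou--Dalton principle can take over part of the work of measurability. With no regularity assumption at all, an inequality-averse utilitarian who satisfies the axioms and breaks any ties has three options (Theorem~\ref{thm:inequality}). She can minimize the variance first, use leximin, or lexicographically minimize the highest utilities.

\section{Motivation: tie-breaking by moments}\label{sec:motivation}

Take two profiles $x,y\in\R^n$ and let $\Delta_k=\sum_i x_i^k-\sum_i y_i^k$. If every utility $z$ is replaced by $\lambda z+t$, with $\lambda>0$, then $\Delta_k$ is replaced by
\[
\sum_{j=1}^k\binom kj\lambda^jt^{k-j}\Delta_j .
\]
The first nonzero term of $\Delta_1,\Delta_2,\ldots$ is therefore multiplied by a positive number. A bystander changes none of the $\Delta_k$. So a planner may assign a direction to each moment and follow the first moment that differs. In Example~\ref{ex:running}, the profiles $x$ and $y$ have sums of cubes $342$ and $378$, and a planner who likes positive skewness chooses $y$.

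The formula also shows why the order of the moments matters. When $\Delta_1=0$, a change of origin replaces $\Delta_3$ by $\Delta_3+3t\Delta_2$. The sign of this expression depends on $t$ unless the variances are tied as well.

The hard part is to show that there are no other scores, since the axioms do not say that the ordering is built from scores at all. Here is an informal account; the proofs are in Section~\ref{sec:proofs}. Call the passage from $y$ to $x$ a reform. Reforms can be added, by applying them to different groups of people, and they can be shifted, by applying them to people who are all better off by $t$. Fix a desirable reform, and ask how many copies of it are worth as much as one shifted copy. The answer may be zero or infinity. If this is so for every desirable reform, only the extreme agents matter and we obtain a terminal rule. Otherwise some reform turns out to be a yardstick in which all others have a finite value. Shifting a reform multiplies its value by $e^{at}$, and this identifies the value as a score. We then repeat the argument among the reforms of value zero.

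\section{The Model}\label{sec:model}

A planner ranks utility profiles in populations of any finite size. She never compares profiles of different sizes, so questions of population ethics do not arise.

\subsection{Preliminary definitions and notation}

A \df{welfare ordering} $\succeq$ consists of a complete and transitive relation on $\R^n$ for each $n\geq1$. Its strict and symmetric parts are $\succ$ and $\sim$. We write $(x,y)$ for the concatenation of two profiles, and $x+t$ for the profile obtained by adding $t$ to each coordinate of $x$.

Suppose that $x\in\R^n$ is not a permutation of $y\in\R^n$. Consider the utility levels that are held by a different number of agents in the two profiles. \df{Leximin} prefers the profile with fewer agents at the lowest such level. \df{Leximax} prefers the profile with more agents at the highest such level. \df{Reverse leximin} and \df{reverse leximax} make the opposite choices. All four are indifferent between permutations. Together with universal indifference, they are the five \df{terminal rules}.

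\subsection{Axioms}

Each axiom is required for all $n$ and all $x,y\in\R^n$.
\begin{enumerate}
\item \textit{Anonymity:} If $x$ is a permutation of $y$, then $x\sim y$.
\item \textit{Separability:} For every $c\in\R$, $x\succeq y$ if and only if $(x,c)\succeq(y,c)$.
\item \textit{Translation invariance:} For every $t\in\R$, $x\succeq y$ if and only if $x+t\succeq y+t$.
\item \textit{Scale invariance:} For every $\lambda>0$, $x\succeq y$ if and only if $\lambda x\succeq\lambda y$.
\item \textit{Measurability:} The set $\{(x,y)\in\R^n\times\R^n:x\succeq y\}$ is Borel.
\item \textit{Strong Pareto:} If $x_i\geq y_i$ for all $i$ and $x\neq y$, then $x\succ y$.
\item \textit{Pigou--Dalton:} If $x$ is obtained from $y$ by moving two coordinates closer together while keeping their sum fixed, then $x\succeq y$.
\end{enumerate}

Separability says that an unaffected agent can be left out of the description of the problem. It implies the usual condition for a fixed population, that the utility level of such an agent is irrelevant. Translation and scale invariance together are known as cardinal full comparability. Measurability is much weaker than continuity, which requires the same set to be closed.

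\subsection{The ``cascade'' orderings}

Fix a length $N\in\{0,1,2,\ldots,\infty\}$. For each integer $j$ with $1\leq j\leq N$, fix an \df{exponent} $a_j\in\R$ and a \df{sign} $\sigma_j\in\{-1,1\}$. Put $a_0=0$. Let $k_j$ be the number of times that $a_j$ occurs among $a_0,\ldots,a_{j-1}$, and define
\[
f_j(z)=z^{k_j}e^{a_jz},\qquad W_j(x)=\sigma_j\sum_i f_j(x_i).
\]
If $N$ is finite, fix also a terminal rule.

The \df{cascade} with these parameters compares $x$ and $y$ as follows. If $W_j(x)\neq W_j(y)$ for some $j$, the first such $j$ decides, in favor of the higher score. If all scores are tied and $N$ is finite, the terminal rule decides. If all scores are tied and $N$ is infinite, the profiles are indifferent. We shall see that this last case arises only for permutations.

\subsection{An example}

Let $a_1=-1$ and $\sigma_1=-1$. The first score is the Kolm--Pollak criterion $-\sum_ie^{-x_i}$. With $N=1$ and terminal indifference, the cascade is that criterion itself.

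There are many ways to refine it. The planner may turn directly to leximin. She may choose $a_2=0$, which gives the score $\pm\sum_ix_i$. She may choose a new exponent, such as $a_2=-2$, which gives $\pm\sum_ie^{-2x_i}$. Or she may repeat the exponent $-1$, which gives $\pm\sum_ix_ie^{-x_i}$. This last score is not translation invariant on its own. It becomes so once the first score is tied.

\subsection{Main Results}

We state one theorem for a single invariance and one for the two invariances together.

\subsubsection{A common origin or a common unit}

\begin{theorem}\label{thm:main}
A welfare ordering satisfies anonymity, separability, translation invariance and measurability if and only if it is a cascade. The parameters of the cascade are unique.
\end{theorem}

No efficiency axiom is needed. Since $f_1$ is strictly monotone, a cascade with $N\geq1$ satisfies strong Pareto exactly when $\sigma_1f_1$ is increasing. A cascade with $N=0$ satisfies it exactly when it is leximin or leximax.

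Applying Theorem~\ref{thm:main} to the logarithms of the utilities gives the following.

\begin{corollary}\label{cor:scale}
A welfare ordering of strictly positive profiles satisfies anonymity, separability, scale invariance and measurability if and only if it is a cascade with the scores
\[
W_j(x)=\sigma_j\sum_i x_i^{a_j}(\log x_i)^{k_j}.
\]
\end{corollary}

For instance, the exponents $(0,1)$ with positive signs maximize the Nash product and then the total. The exponents $(1,1)$ with signs $(1,-1)$ maximize the total and then minimize the Theil index.

\subsubsection{Cardinal full comparability}

\begin{theorem}\label{thm:affine}
A welfare ordering satisfies anonymity, separability, translation invariance, scale invariance, measurability and strong Pareto if and only if it is leximin, leximax, or a cascade of length $N\geq1$ with the scores
\[
\sum_ix_i,\qquad \sigma_2\sum_ix_i^2,\qquad\sigma_3\sum_ix_i^3,\qquad\ldots
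\]
\end{theorem}

The next result, which uses the axiom of choice, shows that some regularity assumption is needed.

\begin{proposition}\label{prop:wild}
There is a welfare ordering that satisfies all seven axioms except measurability and is not among those of Theorem~\ref{thm:affine}.
\end{proposition}

\subsection{Remarks}

\begin{description}
\item[Fixed populations] Deschamps and Gevers fix the number of agents, whereas our theorems use all population sizes. They fail for a single size. With three agents, compare means, then variances, and then an arbitrary Borel function of the coefficient of skewness. Two such profiles with the same mean and variance and a common coordinate are permutations of each other. Separability within the population therefore places no restriction on the last step. We do not classify the orderings of a single population.

\item[Lexicographic representations] Dropping an Archimedean axiom is well known to produce lexicographic criteria. Examples are the utilities of \cite{hausner} and the composite scoring rules of \cite{smith} and \cite{young}; see \cite{pivato} for a treatment through ordered groups. With finitely many outcomes, the first score comes from a separating hyperplane. Here there is a continuum of utility levels, and leximin shows that a first score need not exist. Our contribution is to decide when it exists and to identify it, at every stage.
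\end{description}

\section{Application: Inequality measurement}\label{sec:application}

An \df{inequality ordering} is a complete and transitive relation on each set of profiles with a given size and a given total. We read $x\succeq y$ as saying that $x$ is at least as equal as $y$. The axioms are now imposed only on comparisons within these sets. The ordering is \df{absolute} if incomes are real numbers and it is translation invariant. It is \df{relative} if incomes are strictly positive and it is scale invariant.

For $a\in\R$, define the index $I_a$ in the absolute case by
\[
I_a(x)=\sum_ie^{ax_i}\quad(a\neq0),\qquad I_0(x)=\sum_ix_i^2,
\]
and in the relative case by
\[
I_a(x)=\sum_i\frac{x_i^a}{a(a-1)}\quad(a\neq0,1),\qquad I_0(x)=-\sum_i\log x_i,\qquad I_1(x)=\sum_ix_i\log x_i .
\]
For a given size and total, these are the indices characterized under continuity by \cite{bosmans} and \cite{shorrocks}. The next theorem assumes neither continuity, nor measurability, nor a numerical representation.

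\begin{theorem}\label{thm:inequality}
Suppose that an absolute or relative inequality ordering satisfies anonymity, separability and Pigou--Dalton. Then it is universal indifference, leximin or reverse leximax, or there is a unique $a\in\R$ such that $I_a(x)<I_a(y)$ implies $x\succ y$. In the last case, if the ordering is absolute and also scale invariant, then $a=0$.
\end{theorem}

The restriction of a welfare ordering to profiles with equal sums is an inequality ordering. So Theorem~\ref{thm:inequality} gives the three options mentioned in the introduction. The ordering in Proposition~\ref{prop:wild} does minimize the variance, and misbehaves only when variances are tied.

\section{Additional applications}

\subsection{Higher-order transfer principles}

Theorem~\ref{thm:affine} leaves the direction of each moment free. The transfer principles of \cite{fishburn} select one. Say that $x$ is obtained from $y$ by a \df{transfer of order} $k\geq1$ if, for some $c\in\R$ and $h>0$, the number of agents at level $c+jh$ changes by $(-1)^{j+1}\binom kj$ for $j=0,\ldots,k$, and the numbers at other levels do not change. Order one is a Pareto improvement. Order two is a Pigou--Dalton transfer. Order three combines such a transfer with the opposite transfer at higher utility levels.

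\begin{proposition}\label{prop:transfers}
An ordering in Theorem~\ref{thm:affine} weakly approves all transfers of all orders if and only if each of its signs satisfies $\sigma_k=(-1)^{k+1}$ and its terminal rule, if it has one, is leximin or indifference.
\end{proposition}

If the planner is also indifferent only between permutations, a single parameter $N$ remains. The value $N=0$ is leximin, and $N=1$ is utilitarianism followed by leximin. Expanding the exponential shows that $N=\infty$ prefers $x$ to $y$ exactly when the Kolm--Pollak criterion $-\sum_ie^{-\alpha x_i}$ does so for all sufficiently small $\alpha>0$. Leximin does so exactly when this holds for all sufficiently large $\alpha$. The two ends of the list are thus the two limits of the Kolm--Pollak family.

\subsection{Choice under risk}

Consider a complete and transitive preference over monetary lotteries with finite support and rational probabilities. Any two of these lotteries can be written as profiles of equally likely prizes with a common size. The independence axiom, for rational mixtures, implies separability. Constant absolute risk aversion is translation invariance. If the preference is Borel in the prizes, Theorem~\ref{thm:main} shows that it is a cascade, with expectations in place of sums. Corollary~\ref{cor:scale} covers constant relative risk aversion. This describes what is added to the exponential and power utilities of \cite{pratt} when the Archimedean axiom is dropped.

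\section{Proofs}\label{sec:proofs}

We first restate the problem in terms of an ordered group. We then prove Theorem~\ref{thm:main}, and reuse its lemmas for the other results.

We use three standard facts about Baire category in Euclidean spaces; see \citet[Sections 8 and 9]{kechris}. A nonmeager Borel set is comeager in some nonempty open box. A Borel subset of a product is meager if and only if all its sections are meager outside a meager set of indices (Kuratowski--Ulam). If $A\subseteq\R$ is Borel and nonmeager, then $A+A$ contains an open interval (Piccard).

\subsection{The group of reforms}\label{sec:group}

Let $M$ be the group of finitely supported integer-valued measures on $\R$. Write $\delta_z$ for the unit mass at $z$, and $\mu_x=\sum_i\delta_{x_i}$. Convolution $*$ makes $M$ a commutative ring. The shift of $g\in M$ by $t$ is $T_tg=\delta_t*g$.

Throughout, $p$ is a real polynomial with only real roots and with $p(0)=0$. Its degree is $m+1$. Let $k_p(a)$ be the multiplicity of $a$ as a root of $p$, which is zero if $p(a)\neq0$. Define
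\[
E_p=\operatorname{span}\{z^ke^{az}:a\in\R,\ 0\leq k<k_p(a)\},\qquad
J_p=\Big\{g\in M:\int f\,dg=0\text{ for all }f\in E_p\Big\}.
\]
The space $E_p$ has dimension $m+1$, contains the constants and is invariant under shifts. Hence $J_p$ is an ideal of $M$, and its elements have the form $\mu_x-\mu_y$. Choose a basis $1,\varphi_1,\ldots,\varphi_m$ of $E_p$ with $\varphi_i(0)=0$. Put $\varphi=(\varphi_1,\ldots,\varphi_m)$ and $\Phi(g)=\int\varphi\,dg$. Then $g\in J_p$ if and only if $g$ has total mass zero and $\Phi(g)=0$. When $m=0$, the space $\R^m$ is a single point.

For $a\in\R$ and $g\in J_p$, let
\[
L_a(g)=\int z^{k_p(a)}e^{az}\,dg(z).
\]
The kernel of $L_a$ is $J_q$, where $q(s)=p(s)(s-a)$. Expanding $(z+t)^{k_p(a)}$ gives
\begin{equation}\label{eq:equivariance}
L_a(T_tg)=e^{at}L_a(g).
\end{equation}

An \df{invariant order} on $J_p$ is a complete and transitive relation $\succeq$ such that $g\succeq h$ is equivalent to $g+g'\succeq h+g'$ for every $g'\in J_p$, and to $T_tg\succeq T_th$ for every $t$. It is \df{Borel} if $\{(x,y)\in\R^{2n}:\mu_x-\mu_y\in J_p,\ \mu_x-\mu_y\succeq0\}$ is Borel for every $n$. It has the \df{leading score} $(a,\sigma)$ if $\sigma L_a(g)>0$ implies $g\succ0$. The terminal rules are invariant orders. For example, leximax has $g\succ0$ when the highest atom of $g$ has a positive coefficient.

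\begin{lemma}\label{lem:group}
If a welfare ordering satisfies anonymity, separability and translation invariance, there is an invariant order on $J_p$, with $p(s)=s$, such that $x\succeq y$ if and only if $\mu_x-\mu_y\succeq0$. The same holds for an anonymous and separable absolute inequality ordering with $p(s)=s^2$, and for a relative one, after taking logarithms of incomes, with $p(s)=s(s-1)$.
\end{lemma}

\begin{proof}
In each case, $x$ and $y$ are ranked exactly when $\mu_x-\mu_y\in J_p$. Suppose that $\mu_x-\mu_y=\mu_{x'}-\mu_{y'}\in J_p$. Then $(x,y')$ is a permutation of $(x',y)$, so
\[
x\succeq y\iff(x,y')\succeq(y,y')\iff(x',y)\succeq(y',y)\iff x'\succeq y'.
\]
Thus $x\succeq y$ depends only on $\mu_x-\mu_y$. Let $P=\{\mu_x-\mu_y:x\succeq y\}$. If $x\succeq y$ and $x'\succeq y'$, then $(x,x')\succeq(y,x')\succeq(y,y')$, so $P+P\subseteq P$. Also $P\cup-P=J_p$, and $P$ is invariant under shifts. Define $g\succeq h$ by $g-h\in P$.
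\end{proof}

Fix an invariant order on $J=J_p$. Let $\sgn(g)$ be $1$, $0$ or $-1$ according as $g\succ0$, $g\sim0$ or $g\prec0$. Call $g$ \df{null} if $g\sim0$. Let $|g|$ be $g$ if $g\succeq0$, and $-g$ otherwise. Write $g\lesssim h$ if $|g|\preceq K|h|$ for some positive integer $K$. Write $g\asymp h$ if $g\lesssim h\lesssim g$, and $g\ll h$ if $K|g|\prec|h|$ for all positive integers $K$. Exactly one of $g\ll h$, $g\asymp h$ and $h\ll g$ holds. If $h$ is not null, the elements $g\ll h$ form a subgroup, and each of them satisfies $h+g\asymp h$ and $\sgn(h+g)=\sgn(h)$.

For $h\succ0$ and $g\lesssim h$, define the ratio
\[
[g:h]=\sup\{i/j:\ i,j\in\Z,\ j\geq1,\ jg\succeq ih\}.
\]
As in H\"older's theorem on ordered groups, this ratio is finite, additive and weakly increasing in $g$, and $[h:h]=1$. In particular, $[g:h]>0$ implies $g\succ0$. If $g\lesssim h'\lesssim h$ and $h'\succ0$, then $[g:h]=[g:h'][h':h]$.

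\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Sufficiency}

We show that a Borel invariant order on $J$ is a terminal rule or has a leading score. All the sets to which we apply the category theorems are Borel. Indeed, each is a countable Boolean combination of sets $\{\theta:\mu_{x(\theta)}-\mu_{y(\theta)}\succeq0\}$ with $x(\cdot)$ and $y(\cdot)$ continuous.

Call a non-null $g\in J$ \df{rising} if $g\ll T_tg$ for all $t>0$, \df{falling} if $T_tg\ll g$ for all $t>0$, and \df{flat} if $T_tg\asymp g$ for all $t$. These properties are mutually exclusive. They are preserved by shifts and by $\asymp$.

\begin{lemma}\label{lem:types}
If the order is Borel, every non-null $g$ is rising, falling or flat.
\end{lemma}

\begin{proof}
Let $G=\{t:T_tg\asymp g\}$ and $A=\{t:g\ll T_tg\}$. Then $G$ is a group, $A$ is closed under addition, and $A$, $G$ and $-A$ partition $\R$. If $G$ is nonmeager, it contains an interval and so equals $\R$. Otherwise $A$ is nonmeager, and contains an open interval, which cannot contain $0$. Suppose that the interval is positive. Its multiples cover a half-line, so every $t>0$ has a positive integer multiple in $A$. This rules out $t\in G$ and $t\in-A$, and so $g$ is rising. If the interval is negative, $g$ is falling.
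\end{proof}

Let $g$ be rising. Let $h\in M$ be nonzero, with highest atom $c(h)$ and coefficient $\ell(h)$ at that atom. In the expansion of $h*g$ into shifts of $g$, every term other than $\ell(h)T_{c(h)}g$ is $\ll T_{c(h)}g$. Therefore
\begin{equation}\label{eq:leading}
h*g\asymp T_{c(h)}g,\qquad\sgn(h*g)=\sgn(\ell(h))\,\sgn(g).
\end{equation}
For falling $g$, the same holds with the lowest atom of $h$.

\begin{lemma}\label{lem:terminal}
If the order is Borel and has no flat element, it is a terminal rule.
\end{lemma}

\begin{proof}
If every element is null, the order is universal indifference. Otherwise fix $g\succ0$, and suppose that it is rising. Let $h\in J$ be nonzero. By \eqref{eq:leading}, $h*g$ is non-null and rising.

Now read the same product as $g*h$, an integer combination of shifts of $h$. If $h$ were null, the product would be null. If $h$ were falling, the product would be falling. So $h$ is rising, and \eqref{eq:leading} applies with the roles of $g$ and $h$ exchanged. The two expressions for the sign of the product give
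\[
\sgn(h)=\sgn(\ell(g))\,\sgn(\ell(h)).
\]
The order is thus leximax or reverse leximax. If $g$ is falling, the same argument gives leximin or reverse leximin.
\end{proof}

To deal with flat elements, we need to build arbitrary reforms out of small ones. The next two lemmas do not involve the order.

\begin{lemma}\label{lem:chart}
For every nonempty open interval $I$, there are an open ball $U$ around $0\in\R^m$ and a continuous map $\xi:U\to I^m$ such that $\nu(u)=\mu_{\xi(u)}-\mu_{\xi(0)}$ satisfies $\Phi(\nu(u))=u$. Consequently, $\Phi$ maps the measures in $M$ of mass zero supported in $I$ onto $\R^m$.
\end{lemma}

\begin{proof}
The derivatives $\varphi_1',\ldots,\varphi_m'$ are analytic and linearly independent, so they are linearly independent on $I$. Hence there are $z_1,\ldots,z_m\in I$ for which the vectors $\varphi'(z_i)$ form a basis of $\R^m$. Apply the inverse function theorem to $x\mapsto\sum_i\varphi(x_i)$ at $(z_1,\ldots,z_m)$. For the last statement, use $Q\,\nu(u/Q)$ with $Q$ a large integer.
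\end{proof}

We call $\nu$ a \df{chart} in $I$. An element of $J$ is \df{$\ep$-small} if it equals $\mu_x-\mu_y$ for some $x,y\in(-\ep,\ep)^{2m+1}$. Shorter profiles are covered too, since they can be padded with common coordinates. If $\nu$ is a chart in $(-\ep,\ep)$, the elements
\begin{equation}\label{eq:small}
\nu(u+v)-\nu(u)-\nu(v)\qquad\text{and}\qquad\delta_z-\delta_0-\nu(\varphi(z))
\end{equation}
are $\ep$-small whenever $u,v,u+v\in U$ and $z$ is close enough to $0$.

\begin{lemma}\label{lem:generate}
Let $\ep>0$. If a subgroup $H\subseteq J$ is invariant under shifts and contains all $\ep$-small elements, then $H=J$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $H$, and take a chart in $(-\ep,\ep)$. By \eqref{eq:small}, $\nu(u+v)\equiv\nu(u)+\nu(v)$ when $u,v,u+v\in U$. There is also $\eta>0$ such that $\delta_z-\delta_0\equiv\nu(\varphi(z))$ for $|z|<\eta$. Let $g=\sum_in_i\delta_{z_i}\in J$ be supported in $(-\eta,\eta)$. For a large integer $Q$,
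\[
g\equiv\sum_in_i\,\nu(\varphi(z_i))\equiv Q\sum_in_i\,\nu(\varphi(z_i)/Q)\equiv Q\,\nu(\Phi(g)/Q)=0.
\]
The first step uses $\sum_in_i=0$. The second uses the convexity of $U$. The third holds because all partial sums lie in $U$ when $Q$ is large. By shift invariance, $H$ contains every element of $J$ supported in an open interval of length $2\eta$.

Now take any $g\in J$, and a point $c$ to the left of its support. For each $z$, Lemma~\ref{lem:chart} provides $\rho_z\in M$ supported in $(z-\eta,z-\eta/2)$, with mass one and $\Phi(\rho_z)=\varphi(z)$. By the previous paragraph, $\delta_z\equiv\rho_z$. Replace $\delta_z$ by $\rho_z$ at every atom $z>c$ of $g$, and repeat. Each round moves these atoms more than $\eta/2$ and less than $\eta$ to the left. After finitely many rounds we reach an element of $J$ that is congruent to $g$ and supported in $(c-\eta,c]$. So $g\in H$.
\end{proof}

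A \df{yardstick} is a flat element $g_0\succ0$ for which there are $\ep>0$ and an integer $K$ such that $|g|\preceq Kg_0$ for every $\ep$-small $g$. To find one, we pass from a bound that holds generically to a bound that holds everywhere. The argument is in the spirit of the work of \cite{debruijn} on almost additive functions.

\begin{lemma}\label{lem:yardstick}
If the order is Borel and has a flat element, it has a yardstick.
\end{lemma}

\begin{proof}
Take a chart $\nu$ in $(-1,1)$. For $(z,u)$ in a small open box $\Theta$ around $0\in\R\times\R^m$, define
\[
e(z,u)=\delta_z-\delta_0+\nu(u)-\nu(u+\varphi(z))\in J.
\]

\noindent\textbf{A generic bound.} The set $\{(\theta,\theta'):e(\theta)\lesssim e(\theta')\}$ and its transpose cover $\Theta\times\Theta$, so it is nonmeager. By Kuratowski--Ulam, there is $e_0=e(\theta')$ such that $\{\theta:e(\theta)\lesssim e_0\}$ is nonmeager.

Let $h\succ0$ be flat. If $e_0$ is flat, put $g_0=|e_0|$. Otherwise put $g_0=h$. We claim that $e_0\lesssim g_0$ in both cases. This is clear if $e_0$ is flat or null. If $e_0$ is rising or falling, then \eqref{eq:leading} gives $T_ce_0\asymp h*e_0$ for some $c$. Also $h*e_0\lesssim h$, because it is a combination of shifts of $h$. Hence $e_0\lesssim T_{-c}h\asymp h$.

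It follows that for some integer $K$ the set $B=\{\theta:|e(\theta)|\preceq Kg_0\}$ is nonmeager. It is then comeager in an open box $I_0\times U_0\subseteq\Theta$. Let $X$ be the set of $z\in I_0$ for which $\{u:(z,u)\in B\}$ is comeager in $U_0$. By Kuratowski--Ulam, $X$ is comeager in $I_0$.

\smallskip
\noindent\textbf{A bound on all small elements.} Let $r=2m+1$. Choose $z_0\in I_0$, a nonempty open ball $V$, and $\gamma>0$ such that $V+v\subseteq U_0$ whenever $\|v\|\leq\gamma$. Choose $\ep>0$ so that $(z_0-2\ep,z_0+2\ep)\subseteq I_0$ and any two values of $\varphi$ on this interval are within $\gamma/r$ of each other. Since $g_0$ is flat, there is an integer $K'$ for which
\[
Y=\{t\in(z_0-\ep,z_0+\ep):T_{-t}g_0\preceq K'g_0\}
\]
is nonmeager.

Let $g=\mu_x-\mu_y\in J$ with $x,y\in(-\ep,\ep)^r$. Since $Y$ is nonmeager, we can choose $t\in Y$ so that all the points $x_i+t$ and $y_i+t$ lie in $X$. Put
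\[
v_i=\sum_{j\leq i}\big(\varphi(x_j+t)-\varphi(y_j+t)\big),\qquad i=0,\ldots,r.
\]
Then $\|v_i\|\leq\gamma$, and $v_0=v_r=0$ because $T_tg\in J$. By the definition of $X$, there is $u\in V$ such that $(x_i+t,u+v_{i-1})$ and $(y_i+t,u+v_i)$ belong to $B$ for every $i$. Since $v_{i-1}+\varphi(x_i+t)=v_i+\varphi(y_i+t)$,
\[
e(x_i+t,u+v_{i-1})-e(y_i+t,u+v_i)=\delta_{x_i+t}-\delta_{y_i+t}+\nu(u+v_{i-1})-\nu(u+v_i).
\]
The right-hand sides add up to $T_tg$. Therefore $|T_tg|\preceq2rKg_0$, and $|g|\preceq2rKK'g_0$.
\end{proof}

The next lemma does not assume that the order is Borel. It uses the theorem of \cite{hyers}: if $S:\R\to\R$ has a bounded Cauchy difference $S(u+v)-S(u)-S(v)$, then $S-A$ is bounded for some additive $A$. We need a local version, which goes back to \cite{skof}, and we include its short derivation.

\begin{lemma}\label{lem:score}
An invariant order that has a yardstick has a leading score.
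\end{lemma}

\begin{proof}
Let $g_0$, $\ep$ and $K$ be as in the definition of a yardstick.

\smallskip
\noindent\textbf{The value of a reform.} The subgroup $\{g:g\lesssim g_0\}$ is invariant under shifts, because $g_0$ is flat. By Lemma~\ref{lem:generate} it equals $J$. So $L(g)=[g:g_0]$ is a nonzero additive function on $J$. It satisfies $|L(g)|\leq K$ for $\ep$-small $g$, and $L(g)>0$ implies $g\succ0$. It suffices to show that $L$ is a multiple of some $L_a$.

Put $\chi(t)=[T_tg_0:g_0]>0$. Since $[T_tg:T_tg_0]=[g:g_0]$, we have $L(T_tg)=\chi(t)L(g)$, and hence $\chi(t+t')=\chi(t)\chi(t')$. The kernel of $L$ is a proper subgroup that is invariant under shifts. By Lemma~\ref{lem:generate}, some $\ep$-small $g$ has $L(g)\neq0$. Its shifts by small $t$ are still $\ep$-small, so $\chi$ is bounded near $0$. Therefore $\chi(t)=e^{at}$ for some $a\in\R$.

\smallskip
\noindent\textbf{A locally bounded integrand.} As $\R$ is a divisible group, $L$ extends to an additive function $\widetilde L:M\to\R$. Take a chart $\nu$ in $(-\ep,\ep)$ and put $S(u)=\widetilde L(\nu(u))$. By \eqref{eq:small},
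\[
|S(u+v)-S(u)-S(v)|\leq K\qquad\text{for }u,v,u+v\in U.
\]
We claim that $S-A$ is bounded near $0$ for some additive $A:\R^m\to\R$. For $m=1$, choose $h>0$ with $[-2h,2h]\subseteq U$. Set $S^*(jh+w)=jS(h)+S(w)$ for $j\in\Z$ and $0\leq w<h$. The Cauchy difference of $S^*$ is at most $2K$ in absolute value, so Hyers' theorem gives an additive $A$ with $S-A$ bounded on $[0,h)$. It is also bounded on $(-h,0]$, since $|S(w)+S(-w)|\leq K$. For general $m$, apply this to each coordinate axis, and note that $S(u)$ is within $mK$ of the sum of its values at the projections of $u$ on the axes.

Define $f(z)=\widetilde L(\delta_z)-A(\varphi(z))$. For $g\in J$,
\[
\int f\,dg=L(g)-A(\Phi(g))=L(g).
\]
Moreover,
\[
f(z)-f(0)=L\big(\delta_z-\delta_0-\nu(\varphi(z))\big)+(S-A)(\varphi(z))
\]
for $z$ near $0$. So $f$ is bounded near $0$.

\smallskip
\noindent\textbf{Identifying the integrand.} Let $D_t$ be the operator $D_tf(z)=f(z+t)-e^{at}f(z)$. Then $\int D_tf\,dg=0$ for $g\in J$. By Lemma~\ref{lem:chart}, there is thus an additive $A_t:\R^m\to\R$ such that $\int D_tf\,dg=A_t(\Phi(g))$ for all $g\in M$ of mass zero. In particular,
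\[
D_tf(z)=D_tf(0)+A_t(\varphi(z))\qquad\text{for all }z.
\]
For small $t$, the function $D_tf$ is bounded on an interval around $0$. A chart in that interval shows that $A_t$ is bounded on a ball, and hence linear. So $D_tf\in E_p$ for small $t$. The identity $D_{t+t'}f(z)=D_tf(z+t')+e^{at}D_{t'}f(z)$ extends this to all $t$.

Let $k=k_p(a)$. Write $E_p=E'\oplus E''$, where $E'$ is spanned by the functions $z^je^{az}$ with $j<k$, and $E''$ by those with other exponents. Each $D_t$ preserves both summands. The operator $D_1$ is invertible on $E''$, where its eigenvalues are $e^b-e^a$ with $b\neq a$. After subtracting an element of $E''$ from $f$, which does not change its integrals on $J$, we may assume that $D_1f\in E'$. Then $D_1D_tf=D_tD_1f\in E'$, so $D_tf\in E'$ for every $t$.

Put $F(z)=e^{-az}f(z)$. For each $t$, the difference $F(z+t)-F(z)$ is a polynomial in $z$ of degree less than $k$ (zero if $k=0$). Choose $h>0$ such that $F$ is bounded on $[0,h]$. Choose a polynomial $R$ of degree at most $k$ with $R(z+h)-R(z)=F(z+h)-F(z)$. Then $G=F-R$ has period $h$, and is therefore bounded. For each $t$, the difference $G(z+t)-G(z)$ is a bounded polynomial in $z$, hence a constant. That constant is zero, since otherwise $G(jt)$ would be unbounded in $j$. So $G$ is constant, and $F$ is a polynomial of degree at most $k$. Its terms of degree less than $k$ contribute nothing on $J$. Hence $L$ is a multiple of $L_a$.
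\end{proof}

We can now construct the cascade. Lemma~\ref{lem:group} gives a Borel invariant order on $J_{p_0}$, where $p_0(s)=s$. Suppose that we have reached $p_{j-1}$. By Lemmas~\ref{lem:terminal}, \ref{lem:yardstick} and~\ref{lem:score}, the order on $J_{p_{j-1}}$ is a terminal rule or has a leading score $(a_j,\sigma_j)$. In the first case we stop, with $N=j-1$. In the second, put $p_j(s)=p_{j-1}(s)(s-a_j)$. The multiplicity of $a_j$ in $p_{j-1}$ is $k_j$, so
\[
\sigma_jL_{a_j}(\mu_x-\mu_y)=W_j(x)-W_j(y)\qquad\text{for }\mu_x-\mu_y\in J_{p_{j-1}}.
\]
Thus $W_j$ decides every comparison in $J_{p_{j-1}}$ outside $J_{p_j}$. The restriction of the order to $J_{p_j}$ is again a Borel invariant order, and we continue.

Suppose that the process never stops, and let $g\neq0$. The function $s\mapsto\int e^{sz}dg(z)$ is analytic, and it is nonzero for large $|s|$, where an extreme atom dominates. It therefore has finitely many real zeros, counted with multiplicity. If $g\in J_{p_j}$, it has at least $j+1$ of them. So every comparison between profiles that are not permutations of each other is decided at a finite stage. In either case, the ordering is a cascade.

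\subsubsection{Necessity and uniqueness}

A cascade is a lexicographic composition of complete, transitive and Borel relations, so it has these properties too. Its verdict depends only on $g=\mu_x-\mu_y$, which gives anonymity and separability. The first $j-1$ scores are tied exactly when $g\in J_{p_{j-1}}$, a condition that is invariant under shifts. In that case \eqref{eq:equivariance} shows that a shift preserves the sign of $W_j(x)-W_j(y)$. The terminal rules are also invariant under shifts. Hence the cascade is translation invariant.

Uniqueness follows by induction on $j$ from the next lemma, which does not assume that the order is Borel.

\begin{lemma}\label{lem:unique}
An invariant order on $J_p$ has at most one leading score and coincides with at most one terminal rule. It cannot do both.
\end{lemma}

\begin{proof}
Let $a\neq b$. Lemma~\ref{lem:chart}, applied to $p(s)(s-a)(s-b)$, shows that $(L_a,L_b)$ maps $J_p$ onto $\R^2$. Two different leading scores would therefore give opposite verdicts on some element. If $(a,\sigma)$ is a leading score, then by \eqref{eq:equivariance} every $g$ with $L_a(g)\neq0$ is flat. Under the terminal rules, the nonzero elements are all null (indifference), all rising (leximax and its reverse), or all falling (leximin and its reverse). Since $J_p\neq\{0\}$, these five orders are distinct, and none has a leading score.
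\end{proof}

\subsection{Proof of Theorem~\ref{thm:affine}}

Let $\succeq$ be a cascade and let $\lambda>0$. The ordering that ranks $x$ over $y$ when $\lambda x\succeq\lambda y$ is the cascade with exponents $\lambda a_j$ and the same length, signs and terminal rule. By uniqueness, $\succeq$ is scale invariant if and only if all its exponents are zero. In that case $k_j=j$ and $W_j(x)=\sigma_j\sum_ix_i^j$. Strong Pareto holds exactly when $N\geq1$ and $\sigma_1=1$, or $N=0$ and the rule is leximin or leximax. The result now follows from Theorem~\ref{thm:main}.

\subsection{Proof of Proposition~\ref{prop:wild}}

Fix a transcendental $c_0\in(0,1)$. There is an additive function $d:\R\to\R$ with $d(uv)=u\,d(v)+v\,d(u)$ and $d(c_0)=1$ \citep[Chapter 14]{kuczma}. It vanishes on the rationals. Rank profiles lexicographically by
\[
\sum_ix_i,\qquad-\sum_ix_i^2,\qquad\sum_id(x_i)^2 .
\]
Anonymity, separability, strong Pareto and Pigou--Dalton are immediate. By Section~\ref{sec:motivation}, invariance needs to be checked only when the first two scores are tied. Write $\mu_x-\mu_y=\sum_in_i\delta_{z_i}$, so that $\sum_in_i=\sum_in_iz_i=\sum_in_iz_i^2=0$. Applying $d$ to the last two equations gives $\sum_in_id(z_i)=\sum_in_iz_id(z_i)=0$. Since $d(\lambda z+t)=\lambda d(z)+z\,d(\lambda)+d(t)$, it follows that
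\[
\sum_in_i\,d(\lambda z_i+t)^2=\lambda^2\sum_in_i\,d(z_i)^2 .
\]
So the ordering is translation and scale invariant.

For $c\in(0,1)$, compare $x=(-1,1,0,0)$ with $y_c=(-c,c,-\sqrt{1-c^2},\sqrt{1-c^2})$. Their first three moments agree. The profile $x$ has the larger fourth moment, the lower minimum and the higher maximum. Every ordering in Theorem~\ref{thm:affine} therefore gives the same verdict for all $c$. Our ordering has $y_{3/5}\sim x$ and $y_{c_0}\succ x$.

\subsection{Proof of Theorem~\ref{thm:inequality}}

We use the invariant order of Lemma~\ref{lem:group}. Let $\iota(z)$ be the income that corresponds to $z$. Thus $\iota(z)=z$ in the absolute case and $\iota(z)=e^z$ in the relative case. For $g\in J$, define
\[
F_g(t)=-\int\big(\iota(z)-\iota(t)\big)^+dg(z)=-\int\big(\iota(t)-\iota(z)\big)^+dg(z).
\]
The two integrals agree because $g\in J$. The function $F_g$ is continuous, is additive in $g$, and vanishes outside the convex hull of the support of $g$.

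If $F_g\geq0$ and $g=\mu_x-\mu_y$, the incomes of $x$ are majorized by those of $y$. They can then be reached by finitely many Pigou--Dalton transfers and a permutation \citep{hlp}. Hence
\begin{equation}\label{eq:monotone}
F_g\geq F_{g'}\quad\text{implies}\quad g\succeq g'.
\end{equation}

For $h>0$, let $b_h=2\delta_w-\delta_0-\delta_h$, where $\iota(w)$ is the average of $\iota(0)$ and $\iota(h)$. The function associated with $T_cb_h$ is the tent
\[
\min\{\iota(t)-\iota(c),\ \iota(c+h)-\iota(t)\}
\]
on $(c,c+h)$, and it is zero elsewhere. So $b_h\succeq0$. The intervals $(jh/2,jh/2+h)$, $j\in\Z$, cover the line. By \eqref{eq:monotone}, for every $g\in J$ there is an integer $C$ with
\begin{equation}\label{eq:cover}
|g|\preceq C\sum_{|j|\leq C}T_{jh/2}\,b_h .
\end{equation}
One $C$ serves for all $1$-small $g$, since their functions $F_g$ are uniformly bounded and vanish outside $[-1,1]$.

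If some $b_h$ is null, \eqref{eq:cover} gives universal indifference. Assume from now on that $b_h\succ0$ for all $h$.

\smallskip
\noindent\textbf{Case 1: $T_{h/2}b_h\asymp b_h$ for some $h$.} Then $T_{jh/2}b_h\asymp b_h$ for all $j$. By \eqref{eq:cover}, $g\lesssim b_h$ for all $g\in J$, uniformly over $1$-small $g$. In particular $T_tb_h\lesssim b_h$ for all $t$, so $b_h$ is flat and is a yardstick. By Lemmas~\ref{lem:score} and~\ref{lem:unique}, the order has a unique leading score $(a,\sigma)$. Written in terms of incomes, $L_a(\mu_x-\mu_y)$ is a fixed nonzero multiple of $I_a(x)-I_a(y)$. The summand of $I_a$ is strictly convex and $b_h\succ0$, so lower values of $I_a$ are preferred. If the ordering is absolute and scale invariant, $(2a,\sigma)$ is a leading score as well. Then Lemma~\ref{lem:unique} gives $a=0$.

\smallskip
\noindent\textbf{Case 2: $b_h\ll T_{h/2}b_h$ for arbitrarily small $h$.} Let $g\in J$ have its highest atom at $c$, with a negative coefficient, and its next atom at $c-\eta$. Take such an $h$ with $h<\eta$. On $[c-\eta,c]$ we have $F_g(t)\geq\iota(c)-\iota(t)$. So $F_g$ is at least the tent of $T_{c-h}b_h$ on $[c-\eta,\infty)$. The rest of the support of $F_g$ lies in a compact subset of $(-\infty,c-h/2)$. It is covered by finitely many of the intervals on which the tents of $T_{c-h-jh/2}b_h$, $j\geq1$, are positive. By \eqref{eq:monotone}, for a large integer $C$,
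\[
g\succeq T_{c-h}b_h-C\sum_{j=1}^CT_{c-h-jh/2}\,b_h .
\]
Every term of the sum is $\ll T_{c-h}b_h$. Hence $g\succ0$, and the order is reverse leximax.

\smallskip
\noindent\textbf{Case 3: $T_{h/2}b_h\ll b_h$ for arbitrarily small $h$.} The same argument, applied at the lowest atom with the second formula for $F_g$, shows that $g\succ0$ when that atom has a negative coefficient. The order is leximin.

\smallskip
At least one of the three cases holds, which proves the theorem.

\subsection{Proof of Proposition~\ref{prop:transfers}}

A transfer of order $k$ has $\mu_x-\mu_y=(-1)^{k+1}\delta_c*(\delta_h-\delta_0)^{*k}$. In the notation of Section~\ref{sec:motivation}, $\Delta_j=0$ for $j<k$ and $\Delta_k=(-1)^{k+1}k!\,h^k$. For $k\leq N$, the transfer is therefore approved if and only if $\sigma_k=(-1)^{k+1}$. For $k>N$, the terminal rule decides. The lowest atom has coefficient $-1$ and the highest has coefficient $(-1)^{k+1}$. So leximin and indifference weakly approve all these transfers, reverse leximin rejects them, and leximax and its reverse each reject those of one parity.

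\end{document}
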